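# Uniform bounds for parameter ideals: the questions of Huneke, Quy and Katzman–Sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which Noetherian local rings and modules have uniform bounds for four basic invariants of their parameter ideals. The relation type, the regularity of the associated graded module and the postulation number are each bounded if and only if the polynomial type is at most one. This completes the solution of Huneke's relation type question. The index of reducibility is bounded if and only if the polynomial type is at most two, as Quy asked. We also construct, in every prime characteristic, a normal local domain with no uniform Frobenius test exponent for parameter ideals, answering a question of Katzman and Sharp.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a Noetherian local ring of dimension $d\ge1$, and let $M$ be a finitely generated $R$-module. A *parameter ideal* $Q$ is an ideal generated by a system of parameters $x=x_1,\dots,x_d$ of $R$. Put $\mathcal R_Q(M)=\bigoplus Q^nM$ and $G_Q(M)=\bigoplus Q^nM/Q^{n+1}M$. These are graded modules over $R[T]=R[T_1,\dots,T_d]$. We study four invariants.

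* The *relation type* $\operatorname{rt}(Q;M)$ is the least $c\geq1$ such that the kernel of $M[T]\to\mathcal R_Q(M)$ is generated in degrees $\le c$.
* The *regularity* is $\operatorname{reg}G_Q(M)$, where $\operatorname{reg}E=\sup\{i+n: H^i_{(T)}(E)_n\ne0\}$.
* The *postulation number* $\operatorname{post}(Q;M)$ is the least $c\ge1$ such that $\ell(M/Q^nM)$ is a polynomial in $n$ for $n\ge c$.
* The *index of reducibility* is $\operatorname{ir}(Q;M)=\dim_k\operatorname{Soc}(M/QM)$.

Trung [T, Theorems 3.3 and 4.1] showed that $\operatorname{rt}=\operatorname{post}=1$ when $x$ is an absolutely superficial system of parameters, that is, a $d$-sequence. For rings, the assertion about relation type is also due to Huneke and Valla. The problem is to decide when *all* systems of parameters stay within a bounded distance of this behaviour.

Let $\omega^j$ be the Matlis dual of $H^j_{\mathfrak m}(M)$. It is a finitely generated $\widehat R$-module of dimension at most $j$. Put
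$$\operatorname{pt}(M)=\max_{j<d}\dim\omega^j\qquad(\dim 0=-1).$$
When $\dim M=d$, this is Cuong's *polynomial type*. If $\widehat R$ is equidimensional, then $\operatorname{pt}(R)$ is the dimension of the non-Cohen–Macaulay locus of $\widehat R$ [C]. The rings with $\operatorname{pt}(R)\le0$ are the generalized Cohen–Macaulay rings. To treat systems of parameters of $M$ rather than of $R$, replace $R$ by $R/\operatorname{Ann}M$.

### Relation type

Huneke asked whether the relation type of parameter ideals is bounded in every complete equidimensional local ring [AGH, Question 1.1]. The best previous results that I know are the following.

* Wang proved boundedness in dimension two [W1] and, extending work of Lai [L], when $\operatorname{pt}(R)\le0$ [W2].
* Linh and Trung [LT] bounded the regularity and the postulation number when $\operatorname{pt}(R)\le0$. They also discussed the problem of characterizing the rings with bounded relation type.
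* Aberbach, Ghezzi and Hà [AGH] gave nonreduced counterexamples, due to Aberbach, with $\operatorname{pt}(R)\ge2$, and asked for a domain. For $\operatorname{pt}(R)=1$ they proved boundedness when $R$ is formally unmixed and the ideal of homology multipliers of $\widehat R$ is prime.

**Theorem A.** *The following are equivalent, where $Q$ ranges over all parameter ideals.*

1. $\operatorname{pt}(M)\le1$.
2. $\operatorname{rt}(Q;M)$ *is bounded.*
3. $\operatorname{reg}G_Q(M)$ *is bounded above.*
4. $\operatorname{post}(Q;M)$ *is bounded.*

*When these hold, the relation type and the regularity are also bounded over all ideals generated by part of a system of parameters.*

In particular, these bounds hold in every complete local domain of dimension three and every complete normal domain of dimension four. Both statements fail one dimension higher. Indeed, take $R_0[[u,v]]$, where $R_0$ is a non-Cohen–Macaulay complete domain of dimension two, or a normal one of dimension three. This supplies the domains requested in [AGH].

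### Index of reducibility

Goto and Suzuki [GS] bounded the index of reducibility when $\operatorname{pt}(M)\le0$ and for rings of dimension at most three. They also gave an unbounded example of dimension four. Quy [Q1] proved boundedness for $\operatorname{pt}(M)\le1$ and asked whether the following is true.

**Theorem B.** *The numbers $\operatorname{ir}(Q;M)$ are bounded if and only if $\operatorname{pt}(M)\le2$.*

### Frobenius test exponents

In characteristic $p$, let $Q^F$ be the set of $h$ with $h^{p^e}\in Q^{[p^e]}$ for some $e$. Katzman and Sharp [KS] asked whether a single $e$ satisfies $(Q^F)^{[p^e]}=Q^{[p^e]}$ for all parameter ideals $Q$. This is known for Cohen–Macaulay rings [KS], for generalized Cohen–Macaulay rings [HKSY], and under nilpotence hypotheses on local cohomology [Q2, M]. See [MM] for a recent survey. Brenner [B] showed that the analogue for arbitrary ideals fails.

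**Theorem C.** *For every prime $p$ there is a five-dimensional normal local domain $R$, essentially of finite type over $\overline{\mathbb F}_p$ and with $\operatorname{pt}(R)=2$, for which no such $e$ exists.*

Our upper bounds are not explicit, and we do not decide the Katzman–Sharp question for $\operatorname{pt}(R)=1$.

### Method

We transfer each problem to a fixed complex over a quotient $S$ of $R$ of dimension $\operatorname{pt}(M)$. In $S$, a system of parameters of $R$ becomes an arbitrary sequence of $d$ elements generating an ideal of finite colength. The upper bounds then come from uniform bounds for syzygies in low dimension. The lower bounds come from models over $\mathbb Z[Y_1,\dots,Y_s]$, which become asymptotically exact under the substitutions $Y_i\mapsto y_i^t$.

The use of dualizing complexes to control homology goes back to Roberts [Ro]. That relation type is unchanged when parameters are perturbed by homology multipliers was shown in [AGH, §4], extending [L].

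**Conventions.** For complexes, $H_i=H^{-i}$. We write $K(x)$ for the Koszul complex, $H_i(x;E)=H_i(K(x)\otimes E)$, $\mu$ for the number of generators, and ${}^\vee$ for the Matlis dual. Parameter ideals of $\widehat R$ are extended from parameter ideals of $R$, and the four invariants are unchanged by completion. So **in §§2–6 we assume that $R$ is complete.**

## 2. Transfer to the non-Cohen–Macaulay locus

Put $\mathfrak a=\mathfrak m\cap\bigcap_{j<d}\operatorname{Ann}\omega^j$ and $s=\dim R/\mathfrak a=\max(\operatorname{pt}(M),0)$. Let
$$\Gamma=\tau_{<d}\,\mathbf R\Gamma_{\mathfrak m}(M).$$

**Lemma 2.1.** *There is a power $\mathfrak b$ of $\mathfrak a$ with the following property. Put $S=R/\mathfrak b$. There are bounded complexes $W$ and $C$ of finitely generated $S$-modules and a morphism $C\to M$ in $D(R)$ such that:*

(a) $\Gamma\cong W^\vee\cong\mathbf R\Gamma_{\mathfrak m}(C)$.

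(b) *If $G$ is a complex of finite free $R$-modules in homological degrees $0,\dots,r$ whose homology has dimension at most $d-r$, then $H_i(G\otimes C)\to H_i(G\otimes M)$ is bijective for $i\ge1$. In particular, $H_i(C)=0$ for $i\geq1$.*

*Proof.* Let ${}^\dagger$ denote duality with respect to the normalized dualizing complex. Local duality gives $\mathbf R\Gamma_{\mathfrak m}(E)\cong(E^\dagger)^\vee$ and $H^{-j}(M^\dagger)=\omega^j$. Put $W=\tau_{>-d}M^\dagger$ and $C=W^\dagger$. Then (a) holds. Dualizing the triangle $\omega^d[d]\to M^\dagger\to W$ gives a triangle
$$C\to M\to\Omega,\qquad \Omega=(\omega^d[d])^\dagger .$$

The cohomology modules of $W$ and $C$ are finitely generated and $\mathfrak a$-power torsion. Apply $\Gamma_{\mathfrak a}$ to injective resolutions and truncate. This represents $W$ and $C$ by bounded complexes of $\mathfrak a$-power torsion modules. Each has a quasi-isomorphic subcomplex of finitely generated modules: working down from the top degree, choose cycles generating the cohomology and preimages of the boundaries already chosen. A power of $\mathfrak a$ kills these subcomplexes.

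For (b), we have $G\otimes\Omega\cong\operatorname{Hom}(G,\omega^d[d])^\dagger$. The cohomology of $\operatorname{Hom}(G,\omega^d[d])$ lies in degrees $q\le r-d$ and has dimension at most $d-r$. If $\dim N\le d-r$, then $(N[-q])^\dagger$ has cohomology in degrees $\ge r-d-q\ge0$. Hence $H_i(G\otimes\Omega)=0$ for $i\ge1$, which gives (b). For the last assertion take $G=R$. ∎

From now on we represent $\Gamma$ by the complex of $S$-modules $W^\vee$. If a finite free complex $G$ has homology of finite length, then $G\otimes E\cong G\otimes\mathbf R\Gamma_{\mathfrak m}(E)$. Tensoring the triangle $\Gamma\to\mathbf R\Gamma_{\mathfrak m}(M)\to H^d_{\mathfrak m}(M)[-d]$ with $K(x)$ therefore gives, for every parameter ideal $Q=(x)$, an exact sequence
$$0\to H_0(x;\Gamma)\to M/QM\to H^d_{\mathfrak m}(M).\tag{2.1}$$

Next we encode all powers of an ideal. Fix $r\geq1$ and put
$$A=\mathbb Z[X_1,\dots,X_r],\qquad I=(X_1,\dots,X_r),\qquad B_n=A/I^n.$$
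Let $T_i$ act on the polynomial ring $A[u]$ as $X_iu$. This gives graded $A[T]$-modules
$$\mathcal A=\bigoplus_{n\geq 0} I^nu^n,\qquad \mathcal B=A[u]/\mathcal A=\bigoplus_{n\ge1}B_n.$$
A sequence $x$ of $r$ elements makes $R$ an $A$-algebra. For a bounded complex $E$ of $R$-modules, define the graded $R[T]$-modules
$$\mathcal T_i(x;E)=H_i(E\otimes_A^{\mathbf L}\mathcal B).$$
Since $B_n$ is free over $\mathbb Z$, the Koszul resolution of the diagonal gives
$$\mathcal T_i(x;E)_n=H_i(x-X;\,E\otimes_{\mathbb Z}B_n),\tag{2.2}$$
where $T_i$ acts through $X_i:B_n\to B_{n+1}$. Filtering $B_n$ by degree, we see that
$$K(x-X;R\otimes B_n)\text{ has a filtration by }\tbinom{n+r-1}{r}\text{ copies of }K(x).\tag{2.3}$$
So Lemma 2.1 applies to this complex and yields the following.

**Proposition 2.2.** *If $x$ is part of a system of parameters, then $\mathcal T_i(x;M)\cong\mathcal T_i(x;C)$ for $i\ge1$. If $x$ is a full system of parameters, these modules are also isomorphic to $\mathcal T_i(x;\Gamma)$.* ∎

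Let $Q=(x)$. Since $A[u]$ is free over $A$, we have $\operatorname{Tor}_i^A(M,\mathcal A)=\mathcal T_{i+1}(x;M)$ for $i\ge1$, and an exact sequence
$$0\to\mathcal T_1(x;M)\to M\otimes_A\mathcal A\to\mathcal R_Q(M)\to0.\tag{2.4}$$
The algebra $\mathcal A$ is defined by the linear forms $X_iT_l-X_lT_i$. Thus, for $c\ge1$,
$$\operatorname{rt}(Q;M)\le c\iff\mathcal T_1(x;M)\text{ is generated in degrees}\le c.\tag{2.5}$$
If $x$ is a system of parameters, taking Euler characteristics in (2.3) gives
$$\ell(M/Q^nM)=\chi(x;M)\binom{n+d-1}{d}+\sum_{i\ge1}(-1)^{i-1}\ell\big(\mathcal T_i(x;M)_n\big).\tag{2.6}$$

The last lemma of this section does not use completeness.

**Lemma 2.3.** *Let $\mathfrak c\subseteq\mathfrak m$ be an ideal, and let $z_1,\dots,z_d\in\mathfrak m$ be such that $(z)+\mathfrak c$ is $\mathfrak m$-primary. There is a system of parameters $x$ with $x_i\equiv z_i\pmod{\mathfrak c}$.*

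*Proof.* By prime avoidance for cosets, choose $x_i\in z_i+\mathfrak c$ outside those minimal primes of $(x_1,\dots,x_{i-1})$ that do not contain $\mathfrak c$. Inductively, a prime containing $x_1,\dots,x_i$ contains $\mathfrak c$ or has height at least $i$. For $i=d$, the prime is $\mathfrak m$ in both cases. ∎

## 3. The upper bounds

Say that a graded $S[T]$-module has *size at most $b$* if it is generated by at most $b$ homogeneous elements with degrees in $[0,b]$. We need a uniform bound for syzygies, in the spirit of Aschenbrenner [A]. We prove the required form directly.

**Lemma 3.1.** *Let $\kappa$ be a field and $F$ a finite graded free $\kappa[T]$-module. The graded submodules of $F$ with a given Hilbert function are generated in bounded degrees.*

*Proof.* By passing to initial submodules, it suffices to show that only finitely many monomial submodules have this Hilbert function. Suppose not. There are finitely many choices in each degree, so a diagonal argument gives distinct such submodules $U^{(\nu)}$ whose components in each fixed degree are eventually constant. The limit $U$ is a submodule with the same Hilbert function. It is finitely generated, so $U\subseteq U^{(\nu)}$ for large $\nu$. Then $U=U^{(\nu)}$ for all large $\nu$, a contradiction. ∎

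**Lemma 3.2.** *Suppose $\dim S\le1$. Let $E$ be a finite direct sum of modules $L[T](-a)$ and $L[u]$, where the $L$ are finitely generated $S$-modules, $a\ge0$, and $T_i$ acts on $L[u]$ as $x_iu$ for some $x\in S^r$. For every $b$ there is $b'$, independent of $x$, such that:*

(a) *if $Z$ has size at most $b$, the kernel of every graded map $\varphi:Z\to E$ has size at most $b'$;*

(b) *every submodule of $E$ of size at most $b$ has regularity at most $b'$.*

*Proof.* (a) The assertion passes to extensions $0\to E'\to E\to E''\to0$: first take the kernel of the map to $E''$, then the kernel of the induced map to $E'$. By prime filtrations we may assume that $E$ is $L[T](-a)$ or $L[u]$, with $L=S/\mathfrak p$. We may replace $Z$ by a free cover. Since $\mathfrak pZ$ has bounded size and lies in the kernel, we may then assume that $Z$ is free over $L[T]$.

Let $N=\operatorname{im}\varphi$, and let $\Phi$ be the fraction field of $L$. We claim that the Hilbert function of $N\otimes_L\Phi$ lies in a finite set independent of $\varphi$ and $x$.

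If $E=L[T](-a)$, then $N\otimes\Phi$ is a shift of an ideal of $\Phi[T]$ generated by at most $b$ forms of degree at most $b$. Such ideals have Gröbner bases of bounded degree [D], which proves the claim. If $E=L[u]$, then $N\otimes\Phi$ is spanned by powers of $u$. If every $x_i$ is zero in $L$, the exponents form a subset of $[0,b]$. Otherwise they form the empty set or a set $\{n\ge n_0\}$ with $n_0\le b$. Again the claim follows.

By Cohen's structure theorem, $L$ is finite and free over a subring $V$ that is a field or a discrete valuation ring. Let $\kappa$ be its residue field. Each $N_n$ is torsion-free, hence free, over $V$. Therefore $(\ker\varphi)\otimes_V\kappa$ embeds in $Z\otimes_V\kappa$, and by the claim its Hilbert function lies in a finite set. There are also finitely many possibilities for the graded free $\kappa[T]$-module $Z\otimes_V\kappa$. Lemma 3.1 bounds the degrees, and hence the number, of generators of $(\ker\varphi)\otimes_V\kappa$. By Nakayama's lemma in each degree, their lifts generate $\ker\varphi$.

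(b) By repeated use of (a), the submodule has a graded free resolution whose terms $F_0,\dots,F_r$ have bounded size. Since $H^i_{(T)}$ vanishes for $i>r$, dimension shifting bounds its regularity by the largest degree of a basis element of these terms. ∎

**Proof of Theorem A, (1) ⇒ (2), (1) ⇒ (3) and (3) ⇒ (4).** Assume $s\le1$. Fix $r\le d$, and let $x$ vary over the parts of systems of parameters of length $r$. "Bounded" means bounded above independently of $x$. In a short exact sequence, bounds for the regularity of two terms give a bound for the third.

Fix a finite graded free resolution $\mathbf F$ of $\mathcal A$ over $A[T]$, for instance the Eagon–Northcott complex. The terms of $C\otimes_A\mathbf F$ are finite sums of modules $C^q[T](-a)$. Only the differentials depend on $x$. Let $Z_i$ and $D_i$ be the cycles and boundaries of this complex. Then $D_i$ has bounded size, and so does $Z_i$ by Lemma 3.2(a). By the same lemma, so does
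$$Z_i'=\ker\big(Z_i\to H_i(C)[u]\big),$$
where the map is induced by $\mathcal A\subseteq A[u]$.

For $i\ge0$ we have $H_{i+1}(C)=0$. The long exact sequence of $0\to\mathcal A\to A[u]\to\mathcal B\to0$ and Proposition 2.2 then give
$$\mathcal T_{i+1}(x;M)\cong Z_i'/D_i .$$
By (2.5), the relation type is bounded. By Lemma 3.2(b), all the modules $\mathcal T_{i+1}(x;M)$ have bounded regularity.

The finite complex $M\otimes_A\mathbf F$ has fixed terms, and its homology in degree $i\geq 1$ is $\mathcal T_{i+1}(x;M)$. By descending induction on the homological degree, its cycles and boundaries have bounded regularity. Hence so does its zeroth homology $M\otimes_A\mathcal A$. By (2.4), so does $\mathcal R=\mathcal R_Q(M)$. The exact sequences
$$0\to\mathcal R_{\ge1}\to\mathcal R\to M\to0,\qquad 0\to\mathcal R_{\ge1}(1)\to\mathcal R\to G_Q(M)\to0$$
now bound $\operatorname{reg}G_Q(M)$. This proves (2), (3) and the last sentence of the theorem.

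Finally, for a parameter ideal the Grothendieck–Serre formula shows that $\ell(G_Q(M)_n)$ is polynomial for $n>\operatorname{reg}G_Q(M)$. Thus (3) implies (4). ∎

**Proof of Theorem B, sufficiency.** Assume $s\le2$. We claim that, for a finitely generated $S$-module $L$ and an integer $b$, the kernels of all maps $Z\to L$ with $\mu(Z)\le b$ have boundedly many generators.

As in Lemma 3.2, reduce to $L=S/\mathfrak p$ and $Z=L^b$. The domain $L$ is finite over a regular local subring $V$ of dimension at most two, and it embeds in a finite free $V$-module. The kernel is therefore a quotient of the kernel of a map from $V^{b\mu_V(L)}$ to a finite free $V$-module. The latter kernel is free, because $V$ has global dimension at most two, and its rank is at most $b\mu_V(L)$. This proves the claim.

The terms of $\operatorname{Hom}(K(x),W)$ do not depend on $x$. By the claim, $H^0(\operatorname{Hom}(K(x),W))=H_0(x;\Gamma)^\vee$ has boundedly many generators. So $H_0(x;\Gamma)$ has a socle of bounded dimension. Since $H^d_{\mathfrak m}(M)$ is Artinian, (2.1) bounds $\operatorname{ir}(Q;M)$. ∎

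## 4. Asymptotic flatness

In §§4–6 assume $s\ge2$. Fix a system of parameters $y=y_1,\dots,y_s$ of $S$, and put $y^t=y_1^t,\dots,y_s^t$. Let $P=\mathbb Z[Y_1,\dots,Y_s]$. For an $S$-module $L$, let $L_t$ be $L$ viewed as a $P$-module through $Y_i\mapsto y_i^t$. For finitely generated $L$ put $e(L)=\chi(y;L)$. This number is positive if $\dim L=s$.

A sequence of $S$-modules indexed by $t$ is *negligible* if its lengths are $O(t^{s-1})$. A sequence of maps is a *near isomorphism* if its kernels and cokernels are negligible. A *lattice* is a graded $P$-module that is free of finite rank over $\mathbb Z$. The next lemma is a form of Lech's limit formula.

**Lemma 4.1.** *Let $L$ be a finitely generated $S$-module.*

(a) $\ell(H_i(y^t;L))=O(t^{\dim L})$ *for all $i$.*

(b) *If $N$ is a lattice, then $\operatorname{Tor}_i^P(N,L_t)$ is negligible for $i>0$, and*
$$\ell(N\otimes_PL_t)=e(L)\operatorname{rank}_{\mathbb Z}(N)\,t^s+O(t^{s-1}).$$

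*Proof.* (a) Write $h(v)$ for the total length of the Koszul homology of a sequence $v$ on $L$. Adjoining an element to $v$ at most doubles $h(v)$, and exactly doubles it if the element lies in $(v)$. Also $h(v,ab)\le h(v,a)+h(v,b)$. Let $v$ be a system of parameters of $L$. Choose $c$ with $v_i^{ct}\in(y^t)$ for all $i$ and $t$. Then
$$h(y^t)\le h(y^t,v^{ct})\le2^sh(v^{ct})\le2^s(ct)^{\dim L}h(v).$$

(b) First let $N=\mathbb Z=P/(Y)$, so that the Tor modules are $H_i(y^t;L)$. Since $K(y^t)\otimes L\cong K(y^t)\otimes\mathbf R\Gamma_{\mathfrak m}(L)$, the module $H_i(y^t;L)$ is filtered by subquotients of the modules $H_{i+q}(y^t;H^q_{\mathfrak m}(L))$. If $i>0$, only $q<s$ contributes. These modules are Matlis dual to Koszul homology modules of $H^q_{\mathfrak m}(L)^\vee$, which has dimension at most $q$. They are negligible by (a). The length formula follows from $\chi(y^t;L)=t^se(L)$.

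A general lattice has a finite filtration by copies of $\mathbb Z$, so the long exact sequence of Tor finishes the proof. ∎

Let $j<d$ be the **least** index with $\dim\omega^j=s$. Put
$$\omega=\omega^j,\qquad H=H^j_{\mathfrak m}(M),\qquad r=j+1.$$
Since $\dim\omega^j\le j$, we have $s<r\le d$.

Suppose $f_1,\dots,f_r\in(Y)$ are homogeneous and include $Y_1^\delta,\dots,Y_s^\delta$ for some $\delta$. Put $z=z(t)=f(y^t)\in S^r$. By Lemma 2.3 there is a system of parameters $x=x(t)$ of $R$ whose image in $S$ is $(z,0,\dots,0)$. Put $Q_t=(x(t))$. Both lower bounds use these ideals, for suitable choices of $f$.

**Lemma 4.2.** *Let $G$ be $K(z)$, or $K(z-X;S\otimes B_n)$ for a fixed $n$.*

(a) *The map $H_i(G\otimes\tau_{\le j}\Gamma)\to H_i(G\otimes\Gamma)$ is bijective for $i\ge1$ and injective for $i=0$.*

(b) *The map $H_i(G\otimes\tau_{\le j}\Gamma)\to H_{i+j}(G\otimes H)$ is a near isomorphism for all $i$.*

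*Proof.* The homology of $G\otimes\tau_{>j}\Gamma$ lies in homological degrees $\le r-(j+1)=0$. This gives (a).

For (b), it suffices to show that $G\otimes\tau_{<j}\Gamma$ has negligible homology. By (2.3) and Matlis duality, this reduces to the negligibility of $H_*(z;\omega^q)$ for $q<j$. The sequence $z$ contains $y^{\delta t}$, so the total length of $H_*(z;\omega^q)$ is at most $2^{r-s}$ times that of $H_*(y^{\delta t};\omega^q)$. Since $\dim\omega^q<s$, Lemma 4.1(a) applies. ∎

## 5. Unbounded relation type and postulation number

### Removing the zeros

**Lemma 5.1.** *Let $v$ be a sequence of $l$ elements of $S$. There is a surjection $\mathcal T_i(v,0;\Gamma)\to\mathcal T_i(v;\Gamma)$ of graded $S[T_1,\dots,T_{l+1}]$-modules, where $T_{l+1}$ kills the target. Its kernel in degree $n\geq1$ is a direct sum of $\binom{n+l-1}{l}$ copies of $H_{i-1}(v;\Gamma)$.*

*Proof.* Let $B_n$ and $B_n'$ be the truncated polynomial rings in $l$ and $l+1$ variables. As modules over $\mathbb Z[X_1,\dots,X_l]$, we have $B_n'=B_n\oplus X_{l+1}B_n'$. Hence $K(X_{l+1};B_n')$ is the direct sum of $B_n$ and the complex $B_n'\twoheadrightarrow X_{l+1}B_n'$. The kernel of the last map is spanned by the $\binom{n+l-1}l$ monomials of degree $n-1$, and all the variables kill it. Now apply (2.2). The projection onto $B_n$ commutes with the $T_i$. ∎

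Apply this lemma $d-r$ times, together with Proposition 2.2, (2.5) and (2.6). We obtain two statements.

**(5.1)** If $\operatorname{rt}(Q_t;M)\le c$, then $\mathcal T_1(z;\Gamma)$ is generated in degrees $\le c$.

**(5.2)** If $\operatorname{post}(Q_t;M)\le c$, then
$$h_t(n)=\sum_{i\ge1}(-1)^{i-1}\ell\big(\mathcal T_i(z;\Gamma)_n\big)$$
agrees for $n\ge c$ with a polynomial of degree at most $d$.

Lemma 4.2 gives a third.

**(5.3)** For fixed $n$, the modules $\mathcal T_i(z;\Gamma)_n$ with $i\ge2$ are negligible. There is an $S[T]$-linear map $\mathcal T_1(z;\Gamma)\to\mathcal T_r(z;H)$ that is a near isomorphism in each degree.

By (2.2), $\mathcal T_r(z;H)_n$ is the submodule of $H\otimes B_n$ killed by all the $z_i-X_i$. Write $|\alpha|=\sum\alpha_i$, and let $\mathbf e_i$ be the unit vectors. Let $N_n$ be the $P$-module with generators $\varepsilon_\alpha$, for $\alpha\in\mathbb N^r$ with $|\alpha|<n$, and relations
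$$f_i\varepsilon_\alpha=\varepsilon_{\alpha-\mathbf e_i},$$
where $\varepsilon_\beta=0$ if $\beta\notin\mathbb N^r$. Comparing coefficients of $X^\alpha$ gives
$$\mathcal T_r(z;H)_n=\operatorname{Hom}_P(N_n,H_t)=(N_n\otimes_P\omega_t)^\vee.\tag{5.4}$$
The action of $T_i$ is dual to the map $\theta_i:N_n\to N_{n-1}$ given by $\varepsilon_\alpha\mapsto\varepsilon_{\alpha-\mathbf e_i}$. Put $\theta=(\theta_1,\dots,\theta_r):N_n\to N_{n-1}^r$.

### A monomial model

For $r=3$ and $s=2$, the monomials chosen below are those in the examples of Wang and Aberbach [W1, AGH].

**Proposition 5.2.** *For every $m\ge1$ one can choose $f$ so that all $N_n$ and all cokernels of $\theta$ are lattices, and the numbers $g_n=\operatorname{rank}\ker(\theta|_{N_n})$ satisfy*
$$g_{m+2}>0,\qquad g_n=0\ \text{ for }n\gg0,\qquad \sum_n(\operatorname{rank}N_n)\xi^n=\frac{\sum_ng_n\xi^n}{(1-\xi)^r}.$$

*Proof.* Put $l=m+2$ and $\delta=(r-s)l$. Take $f_1=Y_1^\delta$ and $f_2=Y_1^{\delta-1}Y_2$. Let the remaining $f_i$ be
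$$Y_1^{\delta-bl}Y_2^{bl}\quad(1\le b\le r-s),\qquad Y_3^\delta,\dots,Y_s^\delta .$$
Write $f_i=Y^{a_i}$. By construction:

$(*)$ If $i\ne i'$ and $\{i,i'\}\neq\{1,2\}$, the positive coordinates of $a_{i'}-a_i$ have sum greater than $m$.

Grade $N_n$ by $\deg\varepsilon_\alpha=-\delta|\alpha|$.

*A basis.* For $n\in\mathbb Z$, let $\mathcal G_n$ be the graph whose vertices are the pairs $(w,\alpha)\in\mathbb N^s\times\mathbb Z^r$ with $|\alpha|<n$. Join $(w,\alpha)$ to $(w+a_i,\alpha+\mathbf e_i)$ whenever both are vertices, and call this a step *up*.

The vertex $(w,\alpha)$ represents $Y^w\varepsilon_\alpha$. The relations of $N_n$ identify adjacent vertices and kill those with $\alpha\notin\mathbb N^r$. So $N_n$ is the free abelian group on the components of $\mathcal G_n$ that lie in $\mathbb N^s\times\mathbb N^r$. These components are finite, because $w-\sum\alpha_ia_i$ is constant on each component.

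Translating $\alpha$ by $\beta\in\mathbb Z^r$ gives an isomorphism $\mathcal G_n\to\mathcal G_{n+|\beta|}$. Call a finite component $\Sigma$ *normalized* if each coordinate $\alpha_i$ has minimum $0$ on $\Sigma$. Each basis element of $\bigoplus N_n$ is then uniquely of the form $\Sigma+\beta$, with $\Sigma$ normalized and $\beta\in\mathbb N^r$. Moreover,
$$\theta_i(\Sigma+\beta)=\begin{cases}\Sigma+\beta-\mathbf e_i&\text{if }\beta_i>0,\\0&\text{if }\beta_i=0.\end{cases}$$
Thus $\theta$ kills the normalized components and sends the other basis elements to sums of pairwise disjoint nonempty sets of basis elements. Hence its cokernel is free over $\mathbb Z$, and $g_n$ is the number of normalized components of $\mathcal G_n$. The formula for the generating series follows.

*Vanishing for large $n$.* Since $r>s$, there is a nonzero $\gamma\in\mathbb Z^r$ with $\sum\gamma_ia_i=0$. All $f_i$ have the same degree, so $|\gamma|=0$. Write $\gamma=\gamma^+-\gamma^-$ with $\gamma^\pm\in\mathbb N^r$, and put $c=|\gamma^+|$.

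Suppose a vertex $(w,\alpha)$ has $n-|\alpha|>c$. We can go up along $\gamma^+$ and down along $\gamma^-$, reaching $(w,\alpha+\gamma)$. Repeating this shows that its component is infinite. If instead some coordinate of $w$ is at least $c\delta$, we can first go down $c$ steps using a pure power, and the same conclusion follows.

So on finite components the pair $(w,n-|\alpha|)$ takes only finitely many values. Two vertices with the same pair are translates of each other. Hence there are only finitely many normalized components in total.

*A normalized component for $n=m+2$.* For $0\le b\le m$ put
$$v_b=\big((m-b,b,0,\dots,0),\,(m-b,b,0,\dots,0)\big).$$
Let $\Sigma$ consist of all $v_b$ and all $v_b+(a_i,\mathbf e_i)$. It is connected, since $v_b+(a_2,\mathbf e_2)=v_{b+1}+(a_1,\mathbf e_1)$.

There is no step down from $v_b$, because $m<\delta$. There is no step up from $v_b+(a_i,\mathbf e_i)$, because there $|\alpha|=n-1$. By $(*)$, every step down from $v_b+(a_i,\mathbf e_i)$ leads to $v_b$ or $v_{b\pm1}$. So $\Sigma$ is a component of $\mathcal G_{m+2}$, and it is normalized. ∎

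**Proof of Theorem A, (2) ⇒ (1) and (4) ⇒ (1).** Assume $s\ge2$. Fix $m$ and choose $f$ as in Proposition 5.2.

Put $n=m+2$. By (5.4), the degree $n$ part of $\mathcal T_r(z;H)/(T)\mathcal T_r(z;H)$ is dual to the kernel of $\theta\otimes\omega_t$ on $N_n\otimes\omega_t$. Apply Lemma 4.1(b) to the source, target and cokernel of $\theta$. It shows that this kernel has length
$$e(\omega)g_nt^s+O(t^{s-1}),$$
so it is not negligible. By (5.3), the module $\mathcal T_1(z;\Gamma)/(T)\mathcal T_1(z;\Gamma)$ is nonzero in degree $n$ for large $t$. By (5.1), $\operatorname{rt}(Q_t;M)\ge m+2$ for large $t$. Since $m$ is arbitrary, (2) fails.

Now suppose $\operatorname{post}(Q;M)\le c$ for all $Q$. By (5.3), (5.4) and Lemma 4.1(b),
$$\lim_{t\to\infty}h_t(n)/t^s=e(\omega)\operatorname{rank}N_n$$
for every $n$. A pointwise limit of polynomials of degree at most $d$ is a polynomial. So by (5.2), $\operatorname{rank}N_n$ is polynomial for $n\ge c$. The rational function $\sum(\operatorname{rank}N_n)\xi^n$ therefore has degree less than $c$. By Proposition 5.2 its degree is at least $m+2-r$. This is a contradiction for large $m$, so (4) fails. ∎

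**Corollary 5.3 (strong uniform Artin–Rees for parameter ideals).** *Let $R$ be Cohen–Macaulay, and let $N$ be a submodule of a finite free module $F$. There is an integer $c$ such that*
$$Q^nF\cap N=Q^{n-c}(Q^cF\cap N)$$
*for all parameter ideals $Q$ and all $n\ge c$ if and only if $\operatorname{pt}(F/N)\le1$.*

*Proof.* Here $F\otimes_A\mathcal A=\mathcal R_Q(F)$, so (2.4) gives $\mathcal T_1(x;F/N)=\bigoplus(Q^nF\cap N)/Q^nN$. Apply (2.5) and Theorem A. ∎

## 6. Unbounded index of reducibility

Assume $s\ge3$. The model is now an almost complete intersection linked to a compressed Gorenstein algebra. We construct it over $\mathbb Z$, so that it applies in every characteristic.

**Lemma 6.1.** *Let $n\ge1$, $\delta=2n+1$ and $\Lambda=P/(Y_1^\delta,\dots,Y_s^\delta)$. There is a homogeneous $g\in(Y)$ such that $\Lambda/g\Lambda$ and $J=(0:_\Lambda g)$ are lattices and $J/(Y)J$ maps onto $\mathbb Z^{n+2}$.*

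*Proof.* We first construct a linear form $\lambda:P_{2n}\to\mathbb Z$ for which the pairing $(a,b)\mapsto\lambda(ab)$ on $P_n$ is unimodular. Let $\lambda$ vanish on the monomials that are not squares. List the monomials of degree $n$ in lexicographic order as $m_1<m_2<\cdots$.

If $i,i'\le l$ are not both $l$, then $m_im_{i'}<m_l^2$. So the $l$-th leading principal minor of the matrix $(\lambda(m_im_{i'}))$ has the form
$$\Delta_l=\lambda(m_l^2)\Delta_{l-1}+c_l,$$
where $\Delta_0=1$ and $c_l\in\mathbb Z$ depends only on the values $\lambda(m_i^2)$ with $i<l$. We can therefore choose these values successively so that every $\Delta_l$ equals $1$.

For $0\le a\le 2n$, let $\rho_a:P_a\to\operatorname{Hom}_{\mathbb Z}(P_{2n-a},\mathbb Z)$ be the map induced by $\lambda$. If $a\le n$, it is injective modulo every prime, as one sees by multiplying a kernel element by $Y_1^{n-a}$. So $\rho_a$ is split injective for $a\le n$. By transposition, it is surjective for $a\ge n$.

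Put
$$g=\sum_{|\alpha|=2n}\lambda(Y^\alpha)\,Y^{(2n,\dots,2n)-\alpha}.$$
The coefficient of $(Y_1\cdots Y_s)^{2n}$ in a product defines a perfect pairing on $\Lambda$, and $\Lambda_a=P_a$ for $a\le2n$. Under this pairing, the map $g:\Lambda_a\to\Lambda_{a+\deg g}$ is $\rho_a$ for $a\le2n$. Its target is zero for $a>2n$.

Hence $J$ and $\Lambda/g\Lambda$ are lattices, and $J_a=0$ for $a\le n$. So $J/(Y)J$ maps onto $J_{n+1}$. This group has rank $\operatorname{rank}P_{n+1}-\operatorname{rank}P_{n-1}$, which is at least $n+2$ because $s\ge3$. ∎

**Proof of Theorem B, necessity.** Fix $n$ and take $f=(Y_1^\delta,\dots,Y_s^\delta,g,0,\dots,0)$, of length $r$. This is possible because $r>s$. The Koszul homology modules $H_b(f;P)$ are direct sums of copies of $J$ and $\Lambda/g\Lambda$. So they are lattices, and $J$ is a direct summand of $H_1(f;P)$.

Put $U_t=H_0(z;\tau_{\le j}\Gamma)$. By Lemma 4.2(a), it embeds in $H_0(z;\Gamma)$, which is a direct summand of $H_0(x;\Gamma)$. By (2.1), it embeds in $M/Q_tM$. Hence
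$$\operatorname{ir}(Q_t;M)\ge\mu(U_t^\vee)\ge\frac{\ell\big(U_t^\vee/(y^t)U_t^\vee\big)}{\ell\big(S/(y^t)\big)}.\tag{6.1}$$

Consider the maps
$$H_1(f;P)\otimes_P\omega_t\longrightarrow H_1(z;\omega)\cong H_j(z;H)^\vee\longrightarrow U_t^\vee .$$
The first is the edge map of the spectral sequence $\operatorname{Tor}^P_a(H_b(f;P),\omega_t)\Rightarrow H_{a+b}(z;\omega)$. It is a near isomorphism by Lemma 4.1(b). The middle isomorphism is Koszul self-duality, since $r-j=1$. The last map is a near isomorphism by Lemma 4.2(b).

A near isomorphism remains one modulo $(y^t)$, because $\ell(H_1(y^t;E))\le s\,\ell(E)$ for every module $E$ of finite length. Modulo $(y^t)$, the module on the left maps onto $(\omega/(y^t)\omega)^{n+2}$. So (6.1) and Lemma 4.1 give
$$\liminf_{t\to\infty}\operatorname{ir}(Q_t;M)\ge(n+2)\,\frac{e(\omega)}{e(S)}.$$
Since $e(\omega)>0$ and $n$ is arbitrary, the index of reducibility is unbounded. ∎

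## 7. Proof of Theorem C

Let $k=\overline{\mathbb F}_p$. Choose an ordinary smooth projective curve $X$ over $k$ of genus $g\ge2$; such curves exist for every $p$ [K]. Let $F$ denote the absolute Frobenius, and put $J=\operatorname{Pic}^0(X)$ and $\mathscr B=F_*\mathcal O_X/\mathcal O_X$. We use Raynaud's theorem [Ra, Théorème 4.1.1]:

> *The set $\Theta=\{L\in J: H^0(X,\mathscr B\otimes L)\ne0\}$ is the support of a nonzero effective divisor on $J$.*

### Step 1. Classes that survive many Frobenius maps

*For each $e\ge1$ there are $L\in J$ and $\eta\in H^1(X,L)$ with $F^e\eta\ne0$ and $F^{e+1}\eta=0$.*

Let $\pi$ be multiplication by $p$ on $J$, and put $Z=\bigcup_{0\le i<e}\pi^{-i}\Theta$. This is a nonempty proper closed subset of $J$.

Suppose $\pi^{-e}\Theta\subseteq Z$. Then $\pi^{-1}Z\subseteq Z$, so the closed sets $\pi^{-n}Z$ decrease and eventually stabilize. The stable set is nonempty and is invariant under translation by all $p$-power torsion points. Since $J$ is ordinary, these points form a group $(\mathbb Q_p/\mathbb Z_p)^g$. The identity component of its Zariski closure has $p$-rank $g$, so the group is dense. This forces $Z=J$, a contradiction.

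Thus $\pi^{-e}\Theta\setminus Z$ is a nonempty open subset of a divisor. It is infinite because $g\ge2$. Choose $L$ in it with $L^{p^{e+1}}\not\cong\mathcal O_X$. For $0\le i\le e$ we then have $H^0(L^{p^{i+1}})=0$, and so an exact sequence
$$0\to H^0(\mathscr B\otimes L^{p^i})\to H^1(L^{p^i})\xrightarrow{F}H^1(L^{p^{i+1}}).$$
Both $H^1$ groups have dimension $g-1$. By the choice of $L$, the map $F$ is bijective for $i<e$ and has a nonzero kernel for $i=e$. This gives $\eta$.

### Step 2. Ideals with three generators

Fix a line bundle $\mathcal O(1)$ on $X$ of degree at least $2g+1$. The ring $S_0=\bigoplus_{n\geq0} H^0(X,\mathcal O(n))$ is a normal domain of dimension two, hence Cohen–Macaulay. Let $S$ be its localization at the vertex.

Given $e$, take $L$ and $\eta$ from Step 1. Choose $u_1,u_2\in H^0(L^{-1}(1))$ with no common zero. They give an exact sequence
$$0\to L\to\mathcal O(1)^2\xrightarrow{(u_1,u_2)}L^{-1}(2)\to0.$$
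Since $H^1(\mathcal O(1))=0$, the class $\eta$ is the image of some $v\in H^0(L^{-1}(2))$ under the connecting map.

Choose $0\ne\sigma\in H^0(L(1))$. Put $z_1=\sigma u_1$ and $z_2=\sigma u_2$, of degree $2$ in $S_0$, and $f=\sigma v$, of degree $3$. Choose $z_3$ of degree $4$ that does not vanish at any zero of $\sigma$. Then $(z)=(z_1,z_2,z_3)$ has finite colength.

Let $q=p^i$. By homogeneity, and since $\deg z_3>\deg f$, we have $f^q\in(z)^{[q]}S$ if and only if $v^q=a_1u_1^q+a_2u_2^q$ for some $a_1,a_2\in H^0(\mathcal O(q))$. Pulling the exact sequence back by $F^i$ shows that this holds if and only if $F^i\eta=0$. Therefore
$$f^{p^e}\notin(z)^{[p^e]}S,\qquad f^{p^{e+1}}\in(z)^{[p^{e+1}]}S.\tag{7.1}$$

### Step 3. Transfer to parameter ideals

Let $E$ be an ordinary elliptic curve over $k$, embedded as a plane cubic. Let $R_0$ be the section ring of $\mathcal O(1,1)$ on $E\times\mathbb P^1$, with irrelevant ideal $\mathfrak n$. It is a normal domain of dimension three, regular away from $\mathfrak n$. By the Künneth formula,
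$$H^0_{\mathfrak n}(R_0)=H^1_{\mathfrak n}(R_0)=0,\qquad H^2_{\mathfrak n}(R_0)=H^1(E,\mathcal O_E)\cong k.$$
Since $E$ is ordinary, the last group has a generator fixed by Frobenius.

Let $R$ be the localization of $R_0\otimes_kS_0$ at the vertex. It is a normal domain of dimension five, and it does not depend on $e$. Its non-Cohen–Macaulay locus is the spectrum of $R/\mathfrak nR=S$, so $\operatorname{pt}(R)=2$.

By flat base change, $H^i_{\mathfrak n}(R)=0$ for $i\ne2,3$. The module $H^2_{\mathfrak n}(R)$ is $S$ with its usual Frobenius action, and $H^3_{\mathfrak n}(R)$ is flat over $S_0$. We have a triangle
$$S[-2]\to\mathbf R\Gamma_{\mathfrak n}(R)\to H^3_{\mathfrak n}(R)[-3].$$

By Lemma 2.3, choose a system of parameters $x_1,\dots,x_5$ of $R$ whose image in $S$ is $(z_1,z_2,z_3,0,0)$. Put $Q=(x)$. Tensor the triangle with $K(x)$, and use $K(x)\otimes\mathbf R\Gamma_{\mathfrak n}(R)\cong K(x)$. Do the same for $F^i_*R$. Naturality with respect to $R\to F^i_*R$ gives, for $q=p^i$, a commutative square
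$$\begin{array}{ccc}
H_2(x;S)&\longrightarrow&R/Q\\
\downarrow&&\downarrow\\
H_2(x;F^i_*S)&\longrightarrow&F^i_*(R/Q^{[q]}).
\end{array}$$

The kernel of the bottom map is a quotient of $F_*^iH_4(x^q;H^3_{\mathfrak n}(R))$. The ideal $Q^{[q]}$ contains a homogeneous system of parameters of $S_0$. By flatness, this is a weakly regular sequence of length two on $H^3_{\mathfrak n}(R)$. Hence the Koszul homology of the five elements $x^q$ on that module vanishes above degree $3$ [BH, Theorem 1.6.16]. So the bottom map is injective.

Since $x_4$ and $x_5$ vanish in $S$, the left vertical map has as a direct summand the Frobenius map $S/(z)\to F^i_*(S/(z)^{[q]})$. Regard $f$ as an element of this summand, and let $h\in R$ represent its image in $R/Q$. The square shows that, for every $q$,
$$h^q\in Q^{[q]}\iff f^q\in(z)^{[q]}S.$$
By (7.1), $h\in Q^F$ but $h^{p^e}\notin Q^{[p^e]}$. Since $e$ was arbitrary, Theorem C follows. ∎
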